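\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pfof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\trel}{t_{\rm rel}}

\title{Explicit Comparison of Nonuniformly Hyperbolic Transformations with Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

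\begin{document}
\maketitle

\begin{abstract}
The one-step transition probabilities of a Markov map define a Markov chain. We prove that the exponential moments of all time-dependent Birkhoff sums of step functions are the same for the map and for the chain, up to an explicit change of exponent. The change depends only on the distortion of the map. No mixing, irreducibility or big images condition is assumed.

As a result, the map and the chain have comparable power spectra, escape rates, relaxation times and polynomial mixing rates. For Young towers we obtain a necessary and sufficient condition for a given polynomial mixing estimate, with uniform constants. In infinite measure, the map is conservative exactly when the chain is recurrent.

The comparison extends to H\"older observables of nonuniformly hyperbolic transformations.
\end{abstract}

\section{Introduction}

Statistical properties of a chaotic map are usually derived from a Markov partition~\cite{Bowen,Sarig13} or from a tower~\cite{Young98,Young99}. Two kinds of information enter. One is analytic and is summarised by a distortion bound. The other is combinatorial and describes how mass moves between partition elements.

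Korepanov, Kosloff \& Melbourne~\cite{KKM} made the dependence on these data explicit for full branch maps and for towers over them. Their mixing estimates involve the distortion, the tail of the return time, and finitely many values of the return time that witness aperiodicity. They also observe that, without full branches, a bottleneck can make mixing arbitrarily slow while expansion and distortion stay fixed. Zweim\"uller~\cite{Zweimuller} had obtained explicit estimates under a finite images condition. All these results are upper bounds for particular combinatorial structures, and they can be very far from the truth (Remark~\ref{rmk-cube}).

In this paper we separate the two kinds of information, for an arbitrary Markov structure. We replace the map by the Markov chain with the same one-step statistics, as in Ulam's method~\cite{Ulam}. Let $K$ be the distortion and put $p=e^{16K}$. Our main result states that
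\[
\bigl(\bar\bE\,\Phi^{1/p}\bigr)^{p}\le \bE\,\Phi\le\bigl(\bar\bE\,\Phi^{p}\bigr)^{1/p},
\qquad \Phi=\prod_{j=0}^n\phi_j(X_j),
\]
for all $n$ and all nonnegative functions $\phi_j$. Here $X_j$ is the partition element visited at time $j$, $\bE$ refers to the map and $\bar\bE$ to the chain. The two processes are typically mutually singular, and the chain may be nonreversible, nearly periodic or nearly reducible. The exponent $p$ is unaffected by any of this.

We deduce that every slow feature of the map, in the senses listed in the abstract, is already present in the chain with the same order of magnitude, and conversely. So the question raised by~\cite{KKM}, namely which families of maps mix uniformly, becomes a question about Markov chains. For Young towers and polynomial rates we answer it completely.

\begin{rmk}
Markov approximations of increasing order are known to converge in the $\bar d$ metric under mixing assumptions~\cite{BFG,CoelhoQuas}. For full branch maps the chain is i.i.d., and the upper inequality above is then of the hypermixing type studied in~\cite{CK}. Comparison of two reversible chains is classical~\cite{DSC}. I know of no earlier comparison of a map with its chain that is uniform in the mixing properties of the chain.

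Several tools are borrowed. We pass between product inequalities and entropy inequalities as in~\cite{CCE}, and use couplings for the reverse direction as in~\cite{LCCV}. Lemma~\ref{lem-two}(a) is a two-block factorisation of entropy (cf.~\cite{Cesi}), proved by the argument of Holley \& Stroock~\cite{HS}. Lemma~\ref{lem-two}(b) rests on reverse hypercontractivity (cf.~\cite{MOS}). Mixing rates are extracted from weak Poincar\'e inequalities~\cite{RW}, and the time cutoff in Lemma~\ref{lem-renewal} is modelled on~\cite{HeSj}. The main new step is the recursion in Lemma~\ref{lem-H}. It compares successive Markov approximations and never uses decay of correlations.
\end{rmk}

\begin{rmk}
The results presuppose a Markov structure, and the chain has to be computed from the invariant measure. The comparison holds up to constants, so exact exponential rates are not identified. For stretched exponential mixing we compare return times and then appeal to~\cite{KKM}.
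\end{rmk}

Section~\ref{sec-statement} contains the statements. The comparison inequality is proved in Section~\ref{sec-comp}. Mixing rates, infinite measures and nonuniformly hyperbolic transformations are treated in Sections~\ref{sec-mix}, \ref{sec-inf} and~\ref{sec-NUH}.

\section{Statement of the main results}\label{sec-statement}

We first state the comparison inequality (Subsection~\ref{subsec-comp}). We then turn to mixing rates (Subsections~\ref{subsec-mix} and~\ref{subsec-Young}), infinite measures (Subsection~\ref{subsec-inf}) and invertible systems (Subsection~\ref{subsec-NUH}).

\subsection{Markov maps and their chains}\label{subsec-comp}

Let $F:Y\to Y$ preserve a $\sigma$-finite measure $\mu$. Suppose that $Y$ has two at most countable partitions into sets of finite positive measure, called \emph{cells} and \emph{branches}. Each cell is a union of branches, and $F$ maps each branch $a$ onto a cell $Fa$ by a measure-theoretic bijection. For $k\ge1$, the \emph{$k$-cylinders} are the nonnull sets
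\[
[a_1\cdots a_k]=a_1\cap F^{-1}a_2\cap\dots\cap F^{-(k-1)}a_k,
\]
and the $0$-cylinders are the cells. We assume that the cylinders generate the $\sigma$-algebra.

Write $\zeta=d\mu/d\mu\circ F$, and let $y_a$ be the preimage in $a$ of $y\in Fa$. The transfer operator is $(Pu)(y)=\sum_a\zeta(y_a)u(y_a)$, and $P1=1$. Let $\eps_k$ be the supremum of $|\log\zeta(y_a)-\log\zeta(y'_a)|$ over all branches $a$ and all $y,y'\in Fa$ lying in a common $k$-cylinder. Our standing assumption is that the \emph{distortion}
\[
K=\sum_{k\ge0}\eps_k
\]
is finite. Set $p=e^{16K}$. The uniformly expanding maps of~\cite{KKM}, with their invariant measures, are examples with a single cell~\cite[Propositions~2.3 and~2.5]{KKM}.

Except in Subsection~\ref{subsec-inf}, $\mu$ is a probability measure. Let $\tau:Y\to\Z^+$ be constant on branches, with $\bar\tau=\int\tau\,d\mu<\infty$. Form the tower $\Delta=\{(y,\ell):0\le\ell<\tau(y)\}$. The map $f:\Delta\to\Delta$ increases $\ell$ by one, except that $f(y,\tau(y)-1)=(Fy,0)$. It preserves the probability measure $\mu_\Delta=\bar\tau^{-1}\mu\times\text{counting}$. When $\tau\equiv1$ we have $f=F$.

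The sets $a\times\{\ell\}\subset\Delta$ are called \emph{states}, and a \emph{step function} is a function that is constant on states. Let $X_j(x)$ be the state containing $f^jx$. We write $\bP$ and $\bE$ for the law and expectation of $(X_j)$ under $\mu_\Delta$.

The \emph{chain} of $f$ is the stationary Markov chain on the states in which $X_0$ has the same law as under $\bP$, and which moves as follows. It climbs each column deterministically. From the top of the column over $a$ it jumps to $a'\times\{0\}$ with probability $\mu(a')/\mu(Fa)$, where $a'\subset Fa$. We write $\bar\bP$, $\bar\bE$ and $\overline{\Var}$ for the corresponding law, expectation and variance. If $\tau\equiv1$, the cells visited by the chain have the Ulam transition probabilities $\mu(b\cap F^{-1}b')/\mu(b)$.

\begin{thm}\label{thm-main}
Let $n\ge0$, let $\phi_0,\dots,\phi_n$ be nonnegative step functions, and set $\Phi=\prod_{j=0}^n\phi_j(X_j)$. Then
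\[
\bigl(\bar\bE\,\Phi^{1/p}\bigr)^{p}\le \bE\,\Phi\le\bigl(\bar\bE\,\Phi^{p}\bigr)^{1/p}.
\]
\end{thm}

\begin{cor}\label{cor-main}
\textup{(a)} If $E=\{X_0\in A_0,\dots,X_n\in A_n\}$ for some sets of states $A_j$, then $\bar\bP(E)^p\le\bP(E)\le\bar\bP(E)^{1/p}$.

\smallskip\noindent
\textup{(b)} If $S=\sum_{j=0}^nv_j(X_j)$, where the $v_j$ are step functions in $L^2$, then
\[
p^{-1}\,\overline{\Var}\,S\le\Var S\le p\,\overline{\Var}\,S .
\]

\noindent
\textup{(c)} Let $v\in L^2$ be a step function of mean zero. The spectral measures $\sigma_v$ and $\bar\sigma_v$ of the sequence $v(X_j)$ under $\bP$ and $\bar\bP$ satisfy $p^{-1}\bar\sigma_v\le\sigma_v\le p\,\bar\sigma_v$.
\end{cor}

\begin{proof}
For (a), take $\phi_j=1_{A_j}$. For (b), suppose first that the $v_j$ are real and bounded. Apply Theorem~\ref{thm-main} to $\Phi=e^{tS}$, take logarithms and expand at $t=0$. The linear terms agree because each $X_j$ has the same law under $\bP$ and $\bar\bP$. The quadratic terms give the result. The general case follows by $L^2$ approximation and by separating real and imaginary parts. Taking $v_j=c_jv$ in (b) compares the integrals of $|\sum_jc_je^{ij\omega}|^2$ against $\sigma_v$ and $\bar\sigma_v$. Such functions are uniformly dense in the nonnegative continuous functions on the circle, so (c) follows.
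\end{proof}

By (a), the escape rates of the map and the chain through any union of states, fixed or moving, agree up to the factor $p$. Likewise, Theorem~\ref{thm-main} transfers Chernoff bounds for large deviations in both directions.

\begin{rmk}\label{rmk-refine}
We may take the $k$-cylinders as cells and the $(k+1)$-cylinders as branches. This replaces $K$ by $\sum_{j\ge k}\eps_j$. So the Markov approximation of order $k$ gives variances, power spectra and escape rates with a \emph{relative} error that tends to zero at an explicit rate, however slowly the map mixes.
\end{rmk}

\begin{rmk}
The exponential dependence of $p$ on $K$ cannot be avoided. Take the shift on sequences in $\{\pm1\}$ with $\zeta(x)=e^{Jx_0x_2}/(2\cosh J)$, $J>0$, and a single cell. Then $K=4J$ and the chain is i.i.d. The variance of $x_0+\dots+x_{n-1}$ is asymptotic to $e^{2J}n$ for the map and equals $n$ for the chain. Hence any valid exponent is at least $e^{K/2}$.
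\end{rmk}

\subsection{Mixing rates}\label{subsec-mix}

In this subsection and the next we assume that
\begin{equation}\label{eq-holder}
\eps_k\le K_0\theta^k\quad\text{for all $k\ge0$},
\end{equation}
where $K_0>0$ and $\theta\in(0,1)$. For $v:\Delta\to\mathbb C$, let $\var_kv$ be the supremum of $|v(y,\ell)-v(y',\ell)|$ over $\ell$ and over $y,y'$ in a common $k$-cylinder. Put $\|v\|_\theta=|v|_\infty+\sup_{k\ge1}\theta^{-k}\var_kv$. Let $L$ be the transfer operator of $(f,\mu_\Delta)$, and define
\[
\rho_f(n)=\sup\Bigl\{\int_\Delta|L^nv|\,d\mu_\Delta:\ \|v\|_\theta\le1,\ \int_\Delta v\,d\mu_\Delta=0\Bigr\}.
\]
The \emph{relaxation time} $\trel(f)\le\infty$ is the least $n\ge1$ such that $|L^n\phi|_2^2\le\frac12|\phi|_2^2$ for all bounded step functions $\phi$ of mean zero.

A \emph{rate of order $s>0$} is a nonincreasing sequence $(a_n)_{n\ge1}$ such that $a_1\ge1$ and $n^sa_n$ is nondecreasing. An example is $a_n=(N/n)^s$, where the time scale $N\ge1$ is arbitrary.

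The chain is itself a tower of the above type, with $K=0$, over the shift on sequences of branches. In the next result, either $f$ or $f'$ may be taken to be this tower.

\begin{thm}\label{thm-mix}
Suppose that $f$ and $f'$ satisfy~\eqref{eq-holder} and have the same chain.

\smallskip\noindent
\textup{(a)} Let $(a_n)$ be a rate of order $s$. If $\rho_{f'}(n)\le a_n$ for all $n$, then $\rho_f(n)\le Ca_n$ for all $n$, where $C$ depends only on $K_0$, $\theta$ and $s$.

\smallskip\noindent
\textup{(b)} We have $\trel(f)\le C\trel(f')$ and $\rho_f(n)\le C\,2^{-n/(C\trel(f'))}$ for all $n$, where $C$ depends only on $K_0$ and $\theta$.
\end{thm}

For stretched exponential rates, and exponential rates with infinite relaxation time, fix a cell $b$. Let $R$ be the first return time to $b\times\{0\}$, and let $B_0$ be the event of starting in $b\times\{0\}$.

\begin{cor}\label{cor-exp}
Suppose that the chain is irreducible and that
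\[
\bar\bP(B_0,\,R\ge n)\le Ae^{-Bn^\gamma}\quad\text{for all $n\ge1$},
\]
where $A,B>0$ and $\gamma\in(0,1]$. Suppose also that $\bar\bP(B_0,\,R=I_j)\ge\delta>0$ for a finite set $\{I_j\}$ with $\gcd\{I_j\}=1$. Then $\rho_f(n)\le Ce^{-cn^\gamma}$, where $C,c>0$ depend only on $K_0$, $\theta$, $A$, $B$, $\gamma$, $\delta$ and $\max I_j$.
\end{cor}

\subsection{Young towers}\label{subsec-Young}

Now suppose that there is a single cell, so that $f$ is a Young tower. Define
\[
T(n)=\mu_\Delta(\ell\ge n),\qquad \chi(\omega)=\int_Ye^{i\omega\tau}\,d\mu,
\]
and
\[
t_*=\sup\Bigl\{\frac{\bar\tau}{|1-\chi(\omega)|}:\ 0<\omega\le\pi,\ \ |1-\chi(\omega)|\le\tfrac12\bar\tau\,|1-e^{i\omega}|\Bigr\}\in[0,\infty],
\]
where $\sup\emptyset=0$. Both $T$ and $t_*$ depend only on the law of $\tau$.

\begin{thm}\label{thm-Young}
There is a constant $C$, depending only on $K_0$, $\theta$ and $s$, such that the following hold for every rate $(a_n)$ of order $s$.

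\smallskip\noindent
\textup{(a)} If $T(n)\le a_n$ for all $n$, and $a_n\ge1$ for $n\le t_*$, then $\rho_f(n)\le Ca_n$ for all $n$.

\smallskip\noindent
\textup{(b)} If $\rho_f(n)\le a_n$ for all $n$, then $T(n)\le Ca_n$ for all $n$, and $a_n\ge C^{-1}$ for $n\le t_*$.
\end{thm}

In particular, a family of Young towers with common $K_0$ and $\theta$ satisfies $\rho_f(n)=O(n^{-s})$ uniformly if and only if $T(n)=O(n^{-s})$ uniformly and $t_*$ is bounded.

\begin{rmk}\label{rmk-cube}
Suppose that $\tau$ takes the values $N$ and $N+1$ with equal probability, where $N\ge2$. Then $\chi(\omega)=e^{i\omega(N+1/2)}\cos(\omega/2)$. The frequencies allowed in the definition of $t_*$ are at least of order $1/N$, and they include $2\pi/(N+\frac12)$. Hence $t_*\asymp N^3$, and by Theorem~\ref{thm-Young} this is the true mixing time. The time scale produced by the proof in~\cite{KKM} is exponentially large in $N^2$.
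\end{rmk}

\subsection{Infinite measures}\label{subsec-inf}

Here $\mu$ is $\sigma$-finite, $\tau\equiv1$, and we assume only that $K<\infty$. The chain is defined by the same transition probabilities as before, and has stationary measure $\mu$. Let $\bar P$ be its transfer operator on step functions: on a cell $b$, the function $\bar P\phi$ takes the value $\mu(b)^{-1}\sum_{Fa=b}\mu(a)\phi(a)$. For a real step function $w\in L^2$ and $z\in[0,1)$, define the Green--Kubo sum
\[
G_z(w)=|w|_2^2+2\sum_{n\ge1}z^n\int_Yw\,P^nw\,d\mu .
\]
Define $\bar G_z(w)$ in the same way with $\bar P$ in place of $P$.

\begin{thm}\label{thm-inf}
For all such $w$ and $z$, we have $e^{-4K}\bar G_z(w)\le G_z(w)\le e^{4K}\bar G_z(w)$. Moreover, almost every point of a cell $b$ returns to $b$ if and only if $b$ is recurrent for the chain.
\end{thm}

\begin{cor}\label{cor-group}
Let $F$ be a full branch map preserving a probability measure $\mu$, with $K<\infty$. Let $\Gamma$ be a countable group and let $\psi:Y\to\Gamma$ be constant on branches. Then $(y,g)\mapsto(Fy,g\psi(y))$ is conservative if and only if the random walk on $\Gamma$ with step distribution $\psi_*\mu$ is recurrent.
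\end{cor}

\begin{proof}
With cells $Y\times\{g\}$, the skew product has distortion $K$, and the cells visited by its chain form this random walk.
\end{proof}

For $\Gamma=\Z^d$, recurrence criteria are known under moment or regular variation hypotheses~\cite{AD,Guivarch,Rees}. For general groups there is an analogue of Kesten's amenability criterion~\cite{Stadlbauer}. Corollary~\ref{cor-group} needs no hypothesis on the group or on the step distribution.

\subsection{Nonuniformly hyperbolic transformations}\label{subsec-NUH}

Let $\mu$ be a probability measure, let $\tau\equiv1$, and let $(\hat Y,\hat F,\hat\mu)$ be the natural extension of $F$. Let $\cG_0$ be the partition of $\hat Y$ by the cell visited at time $0$. For $k\ge1$, let $\cG_k$ be the partition by the branches visited at the $k$ times $-\lfloor k/2\rfloor,\dots,\lceil k/2\rceil-1$.

Let $g:M\to M$ be a transformation of a metric space with an invariant probability measure $\nu$. Suppose that there is a semiconjugacy $\pi:\hat Y\to M$ with $\pi_*\hat\mu=\nu$, and constants $K_1>0$, $\theta\in(0,1)$, such that $\diam\pi(G)\le K_1\theta^k$ for all $k\ge0$ and $G\in\cG_k$. Such a model exists for equilibrium states of H\"older potentials on Axiom~A basic sets~\cite{Bowen}. It also exists for ergodic equilibrium states of H\"older potentials with positive entropy, for any $C^{1+\eps}$ diffeomorphism of a closed surface~\cite{Sarig11,Sarig13}.

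Let $v:M\to\mathbb R$ have H\"older exponent $\eta\in(0,1]$ and H\"older constant $|v|_\eta$. Let $\bar v$ be the step function whose value on each cell is the mean of $v\circ\pi$ over the corresponding element of $\cG_0$. For a finite real sequence $c=(c_0,\dots,c_n)$, put $|c|^2=\sum c_j^2$ and
\[
\Lambda(c)=\log\int_M\exp\Bigl(\sum_jc_j\,v\circ g^j\Bigr)d\nu,\qquad
\bar\Lambda(c)=\log\bar\bE\exp\Bigl(\sum_jc_j\,\bar v(X_j)\Bigr).
\]

\begin{thm}\label{thm-NUH}
Let $\sigma=p^{1/2}K_1^\eta(1-\theta^\eta)^{-1}|v|_\eta$. Then for all $c$,
\[
2p\,\bar\Lambda\Bigl(\frac{c}{2p}\Bigr)-\sigma^2|c|^2\le\Lambda(c)\le\frac1{2p}\bar\Lambda(2pc)+\sigma^2|c|^2 .
\]
\end{thm}

So a H\"older observable fluctuates like its average along the chain, up to a bounded factor and an error no larger than white noise.

\section{Proof of the comparison inequality}\label{sec-comp}

This section contains the proof of Theorem~\ref{thm-main}. We interpolate between the chain and the map through Markov approximations of increasing order, and show that passing from order $k$ to order $k+1$ costs a factor of at most $e^{16\eps_k}$ in relative entropy.

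Write $H(\nu|m)=\sum\nu\log(\nu/m)$. If $m$ is a probability measure on a countable set and $S$ takes values in $[-\infty,\infty)$, then
\begin{equation}\label{eq-gibbs}
\log m(e^S)=\sup_\nu\{\nu(S)-H(\nu|m)\},
\end{equation}
where the supremum is over finitely supported probability measures.

\subsection{Two variables}

\begin{lemma}\label{lem-two}
Let $m$ be a positive probability measure on a countable product set, with marginals $m_1,m_2$. Put $m'=m_1\times m_2$ and suppose that $e^{-\eps}\le m/m'\le e^\eps$. Let $\nu_1,\nu_2$ be finitely supported probability measures on the two factors, and put $A=H(\nu_1|m_1)$ and $B=H(\nu_2|m_2)$.

\smallskip\noindent
\textup{(a)} Every coupling $\nu$ of $\nu_1,\nu_2$ satisfies $A+B\le(2-e^{-2\eps})H(\nu|m)$.

\smallskip\noindent
\textup{(b)} Some coupling $\nu$ satisfies $H(\nu|m)\le s(A+B)$, where $s=1+8e^\eps(e^\eps-1)$.
\end{lemma}

\begin{proof}
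(a) Let $h=\nu/m$ and $\Psi(h,t)=h\log(h/t)-h+t\ge0$. Let $\Ent_m$ be the infimum of $m(\Psi(h,t))$ over constants $t>0$. Let $\Ent^i_m$ be the infimum over positive functions $t$ of the $i$'th coordinate. The optimal choices are the mean and the conditional means of $h$. So, with $J=H(\nu|m)$,
\[
\Ent_m=J,\qquad\Ent_m^1=J-A,\qquad\Ent_m^2=J-B.
\]
For the product measure $m'$, tensorisation of entropy gives $\Ent_{m'}\le\Ent^1_{m'}+\Ent^2_{m'}$. Since $\Psi\ge0$, exchanging $m$ and $m'$ alters each of these quantities by a factor of at most $e^\eps$. Hence $J\le e^{2\eps}(2J-A-B)$, which is (a).

(b) Let $U,V\ge0$ be bounded functions of the first and second coordinate respectively, each with mean $1$. We claim that
\begin{equation}\label{eq-reverse}
m((UV)^s)\ge1 .
\end{equation}
Put $x=m_1(|U-1|)\le2$ and $y=m_2(|V-1|)\le2$. The function $\varphi(t)=t^s-1-s(t-1)$ is convex and nonnegative, and $\varphi''\ge s(s-1)/2$ on $[1,2]$. By Jensen's inequality,
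\[
m_1(\varphi(U))\ge m_1\bigl(\varphi(1+(U-1)_+)\bigr)\ge\varphi(1+x/2)\ge s(s-1)x^2/16,
\]
and similarly for $V$. Since $m'(\varphi(UV))=(1+m_1(\varphi(U)))(1+m_2(\varphi(V)))-1$, it follows that
\[
m(\varphi(UV))\ge e^{-\eps}s(s-1)(x^2+y^2)/16\ge s(e^\eps-1)xy .
\]
On the other hand,
\[
m(UV)-1=m'\bigl((m/m'-1)(U-1)(V-1)\bigr)\ge-(e^\eps-1)xy.
\]
As $m((UV)^s)-1=m(\varphi(UV))+s(m(UV)-1)$, this proves~\eqref{eq-reverse}.

By Sinkhorn's theorem~\cite{Sinkhorn}, a positive matrix can be given prescribed positive row and column sums, with equal totals, by scaling its rows and columns. So there is a coupling of the form $\nu=(uv)^sm$, where $u$ and $v$ are nonnegative functions of the two coordinates with the same supports as $\nu_1$ and $\nu_2$. Applying~\eqref{eq-reverse} to $u/m_1(u)$ and $v/m_2(v)$ gives $m_1(u)m_2(v)\le1$. By~\eqref{eq-gibbs},
\[
s^{-1}H(\nu|m)=\nu_1(\log u)+\nu_2(\log v)\le A+B+\log\bigl(m_1(u)m_2(v)\bigr)\le A+B. \qedhere
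\]
\end{proof}

\subsection{Markov approximations of order $k$}

Fix $n$. For $k\ge1$, a \emph{word} of length $k$ is a $k$-cylinder $[a_1\cdots a_k]$ together with a starting time $t_0\in\Z$. The branch $a_i$ occupies the times in $[t_{i-1},t_i)$, where $t_i=t_{i-1}+\tau(a_i)$, and each of these intervals is required to meet $[0,n]$. A word of length $0$ is a cell together with a time $t_0\in\{1,\dots,n\}$.

A word of length $k$ is \emph{left-open} if $t_0\ge1$, \emph{right-open} if $t_k\le n$, and \emph{inner} if it is both. A left-open word $w$ extends to a word $aw$ for every branch $a$ that maps onto its first cell. A right-open word $w$ extends to a word $wb$ for every branch $b$ contained in its last cell, which is $Fa_k$ if $k\ge1$.

A \emph{path} is a word that is open on neither side. Paths have length at most $n+1$ and correspond bijectively to the possible values of $(X_0,\dots,X_n)$. For a probability measure $\nu$ on paths, let $\nu(w)$ be the probability that the path contains $w$, at the specified times. By invariance, $\bP(w)$ is $\bar\tau^{-1}$ times the $\mu$-measure of the cylinder of $w$.

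A \emph{system of order $k$} is a function $\nu\ge0$ on words of length at most $k+1$ with the following properties. The words of length $1$ that are not left-open have total mass $1$. For $|w|\le k$,
\[
\nu(w)=\sum_a\nu(aw)\ \text{ if $w$ is left-open},\qquad\nu(w)=\sum_b\nu(wb)\ \text{ if $w$ is right-open}.
\]
Every probability measure on paths restricts to such a system.

Given a system $\nu$ of order $k$, generate a path from left to right. Choose the first branch according to $\nu$. While the current word is right-open, append $b$ with probability $\nu(wb)/\nu(w)$, where $w$ is the final subword of length $k$, or the whole word if that is shorter. Let $\nu_k$ be the law of the resulting path $\gamma$. Then $\nu_k(\gamma)=\nu(\gamma)$ if $|\gamma|\le k+1$, and otherwise
\begin{equation}\label{eq-nuk}
\nu_k(\gamma)=\prod_{u\subset\gamma,\ |u|=k+1}\nu(u)\Big/\prod_{w\subset\gamma\text{ inner},\ |w|=k}\nu(w),
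\end{equation}
with $0/0=0$.

We have $\nu_k(u)=\nu(u)$ whenever $|u|\le k+1$. This is clear if $u$ is not left-open. For left-open words, use induction on the starting time. If $|u|\le k$, sum over the words $au$, which start earlier. If $u=wb$ has length $k+1$, then $\nu_k(u)=\nu_k(w)\nu(wb)/\nu(w)$.

Formula~\eqref{eq-nuk} is symmetric, so $\nu_k$ is also generated by the analogous procedure from right to left. Note that $\bP_0=\bar\bP$, and that $\nu_n=\nu$ for every probability measure $\nu$ on paths.

For an inner word $w$ with $\nu(w)>0$, let $\nu^w(a,b)=\nu(awb)/\nu(w)$. Put $J_w=H(\nu^w|\bP^w)$, and let $A_w$ and $B_w$ be the relative entropies of the two marginals. If $|w|=k$, then $\bP^w(a,b)$ divided by the product of its marginals equals
\[
\frac{\bP(awb)/\bP(wb)}{\bP(aw)/\bP(w)} .
\]
The numerator and denominator are averages of $\zeta(y_a)$ over subsets of the $k$-cylinder of $w$. Hence
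\begin{equation}\label{eq-applies}
\text{Lemma~\ref{lem-two} applies to $m=\bP^w$ with $\eps=\eps_k$.}
\end{equation}

\begin{lemma}\label{lem-H}
Let $\nu$ be a finitely supported probability measure on paths, and put $H_k=H(\nu_k|\bP_k)$. Then
\[
H_{k+1}-H_k=\sum_w\nu(w)(J_w-A_w-B_w),\qquad\sum_w\nu(w)(A_w+B_w)\le2H_k,
\]
where the sums are over inner words of length $k$.
\end{lemma}

\begin{proof}
By~\eqref{eq-nuk}, $\log(\nu_k/\bP_k)$ is a sum of functions of subwords of length at most $k+1$. So it has the same expectation under $\nu_k$ and under $\nu$. Also by~\eqref{eq-nuk},
\[
\frac{\nu_{k+1}(\gamma)}{\nu_k(\gamma)}=\prod_{awb\subset\gamma,\ |w|=k}\frac{\nu(awb)\nu(w)}{\nu(aw)\nu(wb)},
\]
and likewise for $\bP$. Take logarithms, subtract, and integrate against $\nu$. This gives the identity.

Next apply the chain rule for relative entropy to the left to right construction of $\nu_k$ and $\bP_k$. It writes $H_k$ as a sum of nonnegative terms, which include $\nu(w)B_w$ for each inner word $w$ of length $k$. So $\sum_w\nu(w)B_w\le H_k$. The right to left construction gives $\sum_w\nu(w)A_w\le H_k$.
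\end{proof}

\begin{pfof}{Theorem~\ref{thm-main}}
Let $S=\log\Phi$. This is a sum of functions of the subwords of length $1$, so $\nu(S)$ depends only on the restriction of $\nu$ to such words.

Let $\nu$ be finitely supported. By~\eqref{eq-applies} and Lemma~\ref{lem-two}(a),
\[
J_w-A_w-B_w\ge-\frac{1-e^{-2\eps_k}}{2-e^{-2\eps_k}}(A_w+B_w).
\]
Lemma~\ref{lem-H} now gives $H_{k+1}\ge(2e^{2\eps_k}-1)^{-1}H_k\ge e^{-4\eps_k}H_k$. Therefore $H(\nu|\bP)=H_n\ge p^{-1}H_0$, and by~\eqref{eq-gibbs},
\[
\nu(S)-H(\nu|\bP)\le p^{-1}\bigl\{\nu_0(pS)-H(\nu_0|\bar\bP)\bigr\}\le p^{-1}\log\bar\bE\,e^{pS}.
\]
Taking the supremum over $\nu$ proves the upper inequality.

For the lower inequality, again let $\nu$ be finitely supported. Put $\nu^{(0)}=\nu_0$. Since $H(\nu|\bar\bP)=H(\nu|\nu_0)+H(\nu_0|\bar\bP)$, we have $H(\nu^{(0)}|\bP_0)\le H(\nu|\bar\bP)$.

Suppose that $\nu^{(k)}$ has been defined and is generated by a system of order $k$. Keep its values on words of length at most $k+1$. For each inner word $w$ of length $k$ and positive mass, couple the conditional laws of the left and right extensions of $w$ as in Lemma~\ref{lem-two}(b). Give $awb$ the mass of $w$ multiplied by the mass of $(a,b)$ in this coupling. The result is a system of order $k+1$, and we let $\nu^{(k+1)}$ be the measure that it generates. It has finite support, because only finitely many words of length $1$ are charged.

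Apply Lemma~\ref{lem-H} to $\nu^{(k+1)}$, whose approximation of order $k$ is $\nu^{(k)}$. We obtain
\begin{align*}
H(\nu^{(k+1)}|\bP_{k+1})&\le\bigl(1+16e^{\eps_k}(e^{\eps_k}-1)\bigr)H(\nu^{(k)}|\bP_k)\\
&\le e^{16\eps_k}H(\nu^{(k)}|\bP_k).
\end{align*}
The last step uses $\sum_{j=0}^{15}e^{j\eps}\ge16e^\eps$ for $\eps\ge0$. Hence $H(\nu^{(n)}|\bP)\le pH(\nu|\bar\bP)$, while $\nu^{(n)}(S)=\nu(S)$. By~\eqref{eq-gibbs},
\[
\log\bE\,e^S\ge p\bigl\{\nu(S/p)-H(\nu|\bar\bP)\bigr\}.
\]
Taking the supremum over $\nu$ completes the proof.
\end{pfof}

\section{Proof for mixing rates}\label{sec-mix}

Here we prove Theorem~\ref{thm-mix}, Corollary~\ref{cor-exp} and Theorem~\ref{thm-Young}. Constants $C$ depend only on $K_0$ and $\theta$, and also on $s$ when a rate is involved.

\subsection{Oscillation and dissipation}

Let $\Pi_k$ denote conditional expectation with respect to the $k$-cylinders. For $u\in L^2(Y)$, put
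\[
d_k(u)=|u-\Pi_ku|_2,\qquad\cV(u)=|u-(Pu)\circ F|_2 .
\]
Both are seminorms bounded by $|u|_2$. Also $\cV(u)^2=|u|_2^2-|Pu|_2^2$, and $d_k(u)\to0$ as $k\to\infty$. The following lemma is valid for $\sigma$-finite $\mu$ and does not use~\eqref{eq-holder}.

\begin{lemma}\label{lem-LY}
For all $k\ge0$, we have $d_k(Pu)\le e^{\eps_k}d_{k+1}(u)+(e^{\eps_k}-1)\cV(u)$.
\end{lemma}

\begin{proof}
Let $\phi=\Pi_{k+1}u$. On a fixed $k$-cylinder, $\phi(y_a)$ depends only on $a$. So there $\Pi_kP\phi=\sum_a\zeta_a\phi(y_a)$, where $\zeta_a$ is the mean of $\zeta(y_a)$ over the cylinder. Now $\sum_a\zeta_a=\sum_a\zeta(y_a)=1$ and $|\zeta_a-\zeta(y_a)|\le(e^{\eps_k}-1)\zeta(y_a)$. Hence
\[
|(P\phi-\Pi_kP\phi)(y)|\le(e^{\eps_k}-1)\sum_a\zeta(y_a)\,|\phi(y_a)-(P\phi)(y)| .
\]
By Cauchy--Schwarz, $d_k(P\phi)\le(e^{\eps_k}-1)\cV(\phi)$. To finish, note that $\cV(\phi)\le\cV(u)+d_{k+1}(u)$ and $d_k(P(u-\phi))\le d_{k+1}(u)$.
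\end{proof}

For $k\ge1$, let $\Pi_k$ act on each level of $\Delta$, and define $d_k(v)$ using $\mu_\Delta$. In the remainder of this subsection, norms on $Y$ are taken with respect to $\mu/\bar\tau$. Put
\[
\cQ(v)=\sum_{k\ge1}\theta^{-3k/2}d_k(v)^2,\qquad\cN(v)=|v|_2^2+\cQ(v)\le C\|v\|_\theta^2 .
\]

\begin{lemma}\label{lem-Q}
Let $v_t=L^tv$. For all $t\ge0$ and $m,N\ge1$,
\[
\|v_t\|_\theta\le C\|v\|_\theta,\qquad\cN(v_t)\le C\cN(v),
\]
and
\[
\sum_{t<m}\cQ(v_t)\le CN\cN(v)+Cm\,\mu_\Delta(\tau>N)\|v\|_\theta^2 .
\]
\end{lemma}

\begin{proof}
Let $u_t(y)=v_t(y,\tau(y)-1)$. Then $v_{t+1}$ equals $Pu_t$ on level $0$, and on the other levels it is $v_t$ shifted up. Since $\var_k(Pu)\le\var_{k+1}u+(e^{\eps_k}-1)|u|_\infty$, induction on $t$ gives
\[
\var_kv_t\le\var_kv+|v|_\infty\sum_{j\ge k}(e^{\eps_j}-1).
\]
This proves the first estimate.

Put $A_k^2=\sum_{t<m}d_k(u_t)^2$ and $B_k^2=\sum_{t<m}d_k(Pu_t)^2$. We have $|v_t|_2^2-|v_{t+1}|_2^2=\cV(u_t)^2$ and $d_k(v_{t+1})^2-d_k(v_t)^2=d_k(Pu_t)^2-d_k(u_t)^2$. Summing over $t$,
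\[
\sum_{t<m}\cV(u_t)^2\le|v|_2^2,\qquad d_k(v_m)^2+A_k^2=d_k(v)^2+B_k^2 .
\]
By Lemma~\ref{lem-LY} and Minkowski's inequality,
\[
B_k+|v|_2\le e^{\eps_k}(A_{k+1}+|v|_2)\le e^{\eps_k}\bigl(B_{k+1}+|v|_2+d_{k+1}(v)\bigr).
\]
Iterate this and use $B_k\to0$. We get $B_k\le C\bigl(\theta^k|v|_2+\sum_{j>k}d_j(v)\bigr)$, uniformly in $m$. By Young's convolution inequality,
\begin{equation}\label{eq-B}
\sum_{k\ge1}\theta^{-3k/2}\bigl(d_k(v)^2+B_k^2\bigr)\le C\cN(v).
\end{equation}
In particular $\cQ(v_m)\le C\cN(v)$, which gives the second estimate.

Finally, the values of $v_t-\Pi_kv_t$ are those of $v-\Pi_kv$ and of the functions $Pu_j-\Pi_kPu_j$, $j<t$, shifted up the columns. In a column of height at most $N$, each value is present for at most $N$ time steps. So these columns contribute at most $N(d_k(v)^2+B_k^2)$ to $\sum_{t<m}d_k(v_t)^2$. On the other columns, $|v_t-\Pi_kv_t|\le C\theta^k\|v\|_\theta$. Now use~\eqref{eq-B}.
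\end{proof}

\subsection{Transfer of weak Poincar\'e inequalities}

Let $\bar L$ be the transfer operator of the chain, acting on step functions. Thus $(\bar L^n\phi)(X_n)=\bar\bE[\phi(X_0)\,|\,X_n]$. Let $\beta(n)\ge0$ be the least number such that
\[
|\bar L^n\phi|_2^2\le\tfrac12|\phi|_2^2+\beta(n)|\phi|_\infty^2
\]
for all bounded step functions $\phi$ of mean zero. The sequence $\beta$ depends only on the chain. It is nonincreasing and at most $\frac12$.

\begin{lemma}\label{lem-tail}
We have $\mu_\Delta(\tau>2n)\le8\beta(n)$ and $\mu_\Delta(\tau>2n)\le4\rho_f(n)$.
\end{lemma}

\begin{proof}
In each column of height $\tau>2n$, take the largest even number of levels that fit in $\{0\le\ell<\tau-n\}$, and let $\phi=\pm1$ alternately on them. Let $\phi=0$ elsewhere. Then $\phi$ has mean zero and $|\phi|_1=|\phi|_2^2\ge\frac14\mu_\Delta(\tau>2n)$. Both $L^n$ and $\bar L^n$ merely shift $\phi$ up by $n$ levels.
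\end{proof}

\begin{lemma}\label{lem-back}
Let $J=\lceil p\rceil$. Then $\beta(Jn)\le\rho_f(n)$ for all $n$. If $\trel(f)<\infty$, then $\beta(2J\trel(f))=0$.
\end{lemma}

\begin{proof}
Let $\phi$ be a bounded step function of mean zero and put $\psi=\bar L^n\phi$. By Corollary~\ref{cor-main}(b),
\begin{align*}
|\phi|_2^2-|\bar L^n\phi|_2^2&=\bar\bE|\phi(X_0)-\psi(X_n)|^2\\
&\ge p^{-1}|\phi-\psi\circ f^n|_2^2\ge p^{-1}\bigl(|\phi|_2^2-|L^n\phi|_2^2\bigr).
\end{align*}
For the first statement, use $|L^n\phi|_2^2\le\rho_f(n)|\phi|_\infty^2$ and iterate $J$ times. For the second, take $n=\trel(f)$ and iterate $2J$ times.
\end{proof}

\begin{prop}\label{prop-step}
There is an integer $J_1$, depending only on $K_0$ and $\theta$, such that for all $n\ge1$ and all $v$ of mean zero,
\[
\cN(L^{J_1n}v)\le\tfrac12\cN(v)+C\beta(n)\|v\|_\theta^2 .
\]
\end{prop}

\begin{proof}
Let $v_t=L^tv$, $\phi=\Pi_1v_t$ and $\psi=\Pi_1v_{t+n}$. By Corollary~\ref{cor-main}(b),
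\begin{align*}
\tfrac12|\phi|_2^2-\beta(n)|v|_\infty^2&\le|\phi|_2^2-|\bar L^n\phi|_2^2\\
&\le\bar\bE|\phi(X_0)-\psi(X_n)|^2\le p\,|\phi-\psi\circ f^n|_2^2 .
\end{align*}
Moreover,
\[
|\phi-\psi\circ f^n|_2\le d_1(v_t)+d_1(v_{t+n})+\bigl(|v_t|_2^2-|v_{t+n}|_2^2\bigr)^{1/2}.
\]
Since $|v_t|_2^2=|\phi|_2^2+d_1(v_t)^2$, it follows that
\[
\cN(v_t)\le C\bigl\{\cQ(v_t)+\cQ(v_{t+n})+|v_t|_2^2-|v_{t+n}|_2^2+\beta(n)|v|_\infty^2\bigr\}.
\]
Sum over $t<J_1n$. The differences of norms contribute at most $n|v|_2^2$. For the terms $\cQ$, use Lemma~\ref{lem-Q} with $N=2n$, together with Lemma~\ref{lem-tail}. We obtain
\[
\sum_{t<J_1n}\cN(v_t)\le Cn\,\cN(v)+CJ_1n\,\beta(n)\|v\|_\theta^2,
\]
with $C$ independent of $J_1$. By Lemma~\ref{lem-Q}, $\cN(v_{J_1n})\le C\cN(v_t)$ for each $t<J_1n$. Divide by $J_1n$ and choose $J_1$ large.
\end{proof}

\begin{prop}\label{prop-rate}
If $(a_n)$ is a rate of order $s$ and $\beta(n)\le a_n$ for all $n$, then $\rho_f(n)\le Ca_n$ for all $n$.
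\end{prop}

\begin{proof}
Let $v$ have mean zero and $\|v\|_\theta\le1$, and put $v_t=L^tv$. Given $n$, let $k=\lceil s\log_2n\rceil+1$ and $n_j=\lceil2^{-(k-j)/(2s)}n\rceil$ for $1\le j\le k$. Then
\[
\sum_jn_j\le Cn,\qquad a_{n_j}\le2^{(k-j)/2}a_n,\qquad2^{-k}\le n^{-s}\le a_n .
\]
Apply Proposition~\ref{prop-step} successively with $n_1,\dots,n_k$, using $\|v_t\|_\theta\le C$. At time $t=J_1\sum_jn_j$ we get
\[
\cN(v_t)\le C2^{-k}+C\sum_j2^{j-k}a_{n_j}\le Ca_n .
\]
By Lemma~\ref{lem-Q}, the same bound holds at all later times. Since $a_n\le Ca_{Cn}$, we conclude that $\cN(v_n)\le Ca_n$ for all $n$.

It remains to pass from $L^2$ to $L^1$ without losing a square root. Let $w$ have mean zero and $|w|_\infty\le2$, and put $h_k=\Pi_k(w\circ f^n)$. Then $h_k$ has mean zero and $\|h_k\|_\theta\le C\theta^{-k}$. Hence
\[
|h_k|_2^2=\langle h_k,w\circ f^n\rangle=\langle L^nh_k,w\rangle\le C\theta^{-k}\rho_f(n).
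\]
Write $v_n=\Pi_1v_n+\sum_{k\ge1}(\Pi_{k+1}-\Pi_k)v_n$. By Cauchy--Schwarz,
\begin{align*}
|\langle v_{2n},w\rangle|=|\langle v_n,w\circ f^n\rangle|&\le|v_n|_2|h_1|_2+\sum_{k\ge1}d_k(v_n)|h_{k+1}|_2\\
&\le C\bigl(\cN(v_n)\rho_f(n)\bigr)^{1/2}.
\end{align*}
Therefore $\rho_f(2n)\le C(a_n\rho_f(n))^{1/2}$. The numbers $x_j=\rho_f(2^j)/a_{2^j}$ thus satisfy $x_0\le1$ and $x_{j+1}\le Cx_j^{1/2}$, so they are bounded by a constant. The result follows because $\rho_f$ is nonincreasing.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-mix}}
We may use the exponent $p=\exp(16K_0/(1-\theta))$ for both maps.

(a) Lemma~\ref{lem-back}, applied to $f'$, gives $\beta(Jn)\le a_n$. Hence $\beta(n)\le Ca_n$ for all $n$. Now apply Proposition~\ref{prop-rate} to $f$.

(b) Suppose that $\trel(f')<\infty$ and let $n=2J\trel(f')$. By Lemma~\ref{lem-back}, $\beta(n)=0$. So $L^{J_1n}$ halves $\cN$ on observables of mean zero, by Proposition~\ref{prop-step}. Both assertions follow, since $|v|_1^2\le|v|_2^2\le\cN(v)$ always, and $\cN(\phi)=|\phi|_2^2$ for step functions.
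\end{pfof}

\begin{pfof}{Corollary~\ref{cor-exp}}
The events $\{B_0,\,R\ge n\}$ and $\{B_0,\,R=I_j\}$ have the form considered in Corollary~\ref{cor-main}(a). Hence
\[
\bP(B_0,\,R\ge n)\le A^{1/p}e^{-Bn^\gamma/p},\qquad\bP(B_0,\,R=I_j)\ge\delta^p,\qquad\bP(B_0)\ge\delta .
\]
The same corollary shows that almost every point of $\Delta$ enters $b\times\{0\}$, since the chain does so. So the Young tower over the first return map to $b\times\{0\}$ is a measure-preserving extension of $f$.

The first return map has full branches. Give its domain the metric $d(y,y')=\theta^j$, where $j$ is the separation time for the first return map. The map then expands by $\theta^{-1}$, and its logarithmic Jacobian has distortion at most $K_0(1-\theta)^{-1}$ times the distance between images. An observable $v$ lifts to a Lipschitz observable of norm at most $3\|v\|_\theta$ on the new tower.

For such a tower, \cite[Theorem~2.7]{KKM} states that mean zero Lipschitz observables decay in $L^1$ under the transfer operator at rate $Ce^{-cn^\gamma}$. The constants depend only on the expansion, the distortion, the tail constants and the aperiodicity data, all of which are bounded above. The estimate passes to the factor $f$.
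\end{pfof}

\subsection{Young towers}

Suppose that there is a single cell. Put $r_j=\mu(\tau=j)$ and $\pi_\ell=\mu(\tau>\ell)/\bar\tau$, so $\pi_\ell$ is the measure of level $\ell$. The Fourier transform of $r$ is $\chi$, and that of $\pi$ is
\[
\hat\pi(\omega)=\frac{1-\chi(\omega)}{\bar\tau(1-e^{i\omega})}.
\]
By the definition of $t_*$, at every frequency we have
\begin{equation}\label{eq-dichotomy}
|\hat\pi(\omega)|>\tfrac12\qquad\text{or}\qquad\bar\tau/|1-\chi(\omega)|\le t_*.
\end{equation}

\begin{lemma}\label{lem-renewal}
For every integer $N\ge\max\{1,t_*\}$, we have $\beta(160N)\le129\,T(N)$.
\end{lemma}

\begin{proof}
We may suppose that $T(N)\le\frac1{40}$, since $\beta\le\frac12$. Put $n=40N$. Let $\phi$ be a step function of mean zero with $|\phi|_\infty=1$, and write $E=|\phi|_2^2$.

For $t\ge1$, the function $\bar L^t\phi$ is constant on level $0$. Call its value $u_t$, and put $u_t=0$ for $t\le0$. On each level $\ell<t$ we have $\bar L^t\phi=u_{t-\ell}$. So $\sum_\ell\pi_\ell|u_{t-\ell}|^2\le E$, and summing over $1\le t\le6n$ gives
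\[
\sum_{t\le5n}|u_t|^2\le12nE.
\]
For $t\ge n$, the renewal equation and the fact that $\bar L^t\phi$ has mean zero give
\[
|u_t-(r*u)_t|\le\mu(\tau\ge n)\le2\bar\tau T(N)/n,\qquad|(\pi*u)_t|\le T(N).
\]

Let $h:\Z\to[0,1]$ vanish outside $(n,5n)$, equal $1$ on $[2n,4n]$, and be linear in between. Put $x=hu$. For any probability sequence $q$ on $\{0,1,\dots\}$,
\[
(q*x)_t-h_t(q*u)_t=\sum_jq_j(h_{t-j}-h_t)u_{t-j}.
\]
Only indices $t-j<5n$ contribute. So the right-hand side has $\ell^2$ norm at most $(12nE)^{1/2}\sum_jq_j\min\{1,j/n\}$. The last sum is at most $\bar\tau/n$ for $q=r$, and at most $\frac1{20}$ for $q=\pi$. Hence
\begin{align*}
\|x-r*x\|_2&\le\bar\tau n^{-1/2}\bigl((12E)^{1/2}+4T(N)\bigr),\\
\|\pi*x\|_2&\le n^{1/2}\bigl(\tfrac1{20}(12E)^{1/2}+2T(N)\bigr).
\end{align*}
By~\eqref{eq-dichotomy}, Parseval's identity and $t_*\le n/40$,
\[
\|x\|_2\le2\|\pi*x\|_2+\frac{t_*}{\bar\tau}\|x-r*x\|_2\le n^{1/2}\bigl(\tfrac18(12E)^{1/2}+8T(N)\bigr).
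\]
For $3n\le t<4n$ we have
\[
|\bar L^{4n}\phi|_2^2\le|\bar L^t\phi|_2^2\le\sum_{\ell<n}\pi_\ell|x_{t-\ell}|^2+T(N).
\]
Averaging over these $t$ yields $|\bar L^{4n}\phi|_2^2\le n^{-1}\|x\|_2^2+T(N)\le\frac38E+129\,T(N)$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-Young}}
(a) If $n\ge320\max\{1,t_*\}$, then Lemma~\ref{lem-renewal} with $N=\lfloor n/160\rfloor$ gives $\beta(n)\le129a_N\le Ca_n$. For smaller $n$, the hypothesis gives $a_n\ge C^{-1}$. So $\beta(n)\le Ca_n$ for all $n$, and Proposition~\ref{prop-rate} applies.

(b) By Lemma~\ref{lem-tail}, $T(2n)\le4\rho_f(n)$. This gives the bound on $T$.

Let $J=\lceil p\rceil$ and suppose that $28Jn<t_*$. Choose $\omega$ with $|\hat\pi(\omega)|\le\frac12$ and $|1-\chi(\omega)|/\bar\tau\le1/(28Jn)$. The step function $\psi(y,\ell)=e^{i\omega\ell}$ has mean $\hat\pi(\omega)$, and
\[
|\bar L\psi-e^{-i\omega}\psi|_1=|1-\chi(\omega)|/\bar\tau .
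\]
So $\phi=\frac23(\psi-\hat\pi(\omega))$ has mean zero, $|\phi|_\infty\le1$, and
\[
|\bar L^{7Jn}\phi|_1\ge\tfrac23\bigl(1-\tfrac14-\tfrac12\bigr)=\tfrac16 .
\]
On the other hand, seven applications of Lemma~\ref{lem-back} give $|\bar L^{7Jn}\phi|_2^2\le2^{-7}+2\rho_f(n)$. Hence $a_n\ge\rho_f(n)\ge\frac1{101}$. Since $a_1\ge1$ and $n^sa_n$ is nondecreasing, it follows that $a_n\ge C^{-1}$ for all $n\le t_*$.
\end{pfof}

\section{Proof for infinite measures}\label{sec-inf}

\begin{pfof}{Theorem~\ref{thm-inf}}
Put $u=\sum_{n\ge0}z^nP^nw$, so that $u=w+zPu$. Write $G=G_z(w)$. Then
\begin{equation}\label{eq-G}
G=2\langle u,w\rangle-|w|_2^2=|u|_2^2-z^2|Pu|_2^2\ge\cV(u)^2 .
\end{equation}
The same identity holds for $\bar P$. In particular $\bar G_z^{1/2}$ is a seminorm.

Since $w$ is a step function, $d_{k+1}(u)=z\,d_{k+1}(Pu)$ for $k\ge0$. By Lemma~\ref{lem-LY},
\[
d_k(Pu)+\cV(u)\le e^{\eps_k}\bigl(d_{k+1}(Pu)+\cV(u)\bigr).
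\]
Therefore $d_0(Pu)\le(e^K-1)G^{1/2}$. So the step function $h=z(\Pi_1-\Pi_0)Pu$ satisfies
\[
|h|_2\le(e^K-1)G^{1/2}.
\]

Let $\phi=\Pi_1u$. Then $\bar P\phi=\Pi_0P\Pi_1u=\Pi_0Pu$, and hence $\phi=w+h+z\bar P\phi$. By~\eqref{eq-G} for the chain,
\begin{align*}
\bar G_z(w+h)&=|\Pi_1u|_2^2-z^2|\Pi_0Pu|_2^2\\
&=G+z^2\bigl(d_0(Pu)^2-d_1(Pu)^2\bigr)=G+|h|_2^2 .
\end{align*}
Also $\bar G_z(h)=|h|_2^2$, because $\Pi_0h=0$ and $\bar P^nh$ is constant on cells for $n\ge1$. By the triangle inequality, $\bar G_z(w)^{1/2}$ lies between the two numbers $(G+|h|_2^2)^{1/2}\pm|h|_2$. Their product is $G$, and the larger is at most $(2e^K-1)G^{1/2}\le e^{2K}G^{1/2}$. This proves the inequalities.

Take $w=1_b$ and let $z\to1$. We see that $\Sigma=\sum_{n\ge0}\mu(b\cap F^{-n}b)$ is finite if and only if $b$ is transient for the chain. Let $W\subset b$ be the set of points that never return to $b$. If $\mu(W)=0$, then almost every point of $b$ returns infinitely often, so $\Sigma=\infty$. Suppose instead that $\mu(W)>0$. The sets $F^{-n}W$ are disjoint, and each function $P^n1_b$ varies by a factor of at most $e^K$ on $b$. Hence
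\[
\mu(b)\ge\sum_{n\ge0}\int_WP^n1_b\,d\mu\ge e^{-K}\frac{\mu(W)}{\mu(b)}\,\Sigma ,
\]
and $\Sigma<\infty$.
\end{pfof}

\section{Proof for nonuniformly hyperbolic transformations}\label{sec-NUH}

Regard $\bar v$ as a function on $\hat Y$, and put
\[
S=\sum_jc_j\,\bar v\circ\hat F^j,\qquad Z=\sum_jc_j\,(v\circ\pi-\bar v)\circ\hat F^j .
\]

\begin{prop}\label{prop-white}
For all real $t$, we have $\int e^{tZ}\,d\hat\mu\le\exp(\frac12t^2\sigma^2|c|^2)$.
\end{prop}

\begin{proof}
Let $h_k$ be the difference between the conditional expectations of $v\circ\pi$ given $\cG_{k+1}$ and given $\cG_k$. Then $v\circ\pi-\bar v=\sum_{k\ge0}h_k$, and
\[
|h_k|_\infty\le\delta_k:=|v|_\eta K_1^\eta\theta^{\eta k}.
\]
Put $Z_k=\sum_jc_j\,h_k\circ\hat F^j$.

Take the $k$-cylinders as cells and the $(k+1)$-cylinders as branches. By Remark~\ref{rmk-refine}, the distortion is at most $K$. After a shift in time, $h_k$ is a step function for this structure. If $k$ is even, it has mean zero on each cell. If $k$ is odd, it has mean zero on the preimage of each cell. So under the corresponding chain, $h_k(X_j)$ is a martingale difference sequence, running forwards or backwards in time respectively. By Theorem~\ref{thm-main} and the Azuma--Hoeffding inequality,
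\[
\int e^{tZ_k}\,d\hat\mu\le\bigl(\bar\bE\,e^{ptZ_k}\bigr)^{1/p}\le\exp\bigl(\tfrac12pt^2\delta_k^2|c|^2\bigr).
\]
Now apply H\"older's inequality to $e^{tZ}=\prod_ke^{tZ_k}$, with exponents $\delta_k^{-1}\sum_i\delta_i$. The result follows because $\sigma=p^{1/2}\sum_i\delta_i$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-NUH}}
We have $\Lambda(c)=\log\int e^{S+Z}\,d\hat\mu$. By Cauchy--Schwarz,
\[
2\log\int e^{S/2}\,d\hat\mu-\log\int e^{-Z}\,d\hat\mu\le\Lambda(c)\le\tfrac12\log\int e^{2S}\,d\hat\mu+\tfrac12\log\int e^{2Z}\,d\hat\mu .
\]
By Theorem~\ref{thm-main},
\[
\log\int e^{S/2}\,d\hat\mu\ge p\,\bar\Lambda\Bigl(\frac c{2p}\Bigr),\qquad\log\int e^{2S}\,d\hat\mu\le p^{-1}\bar\Lambda(2pc).
\]
Proposition~\ref{prop-white} bounds each of the two terms involving $Z$ by $\sigma^2|c|^2$.
\end{pfof}

\begin{thebibliography}{99}

\bibitem{AD} J.~Aaronson and M.~Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps. \emph{Stoch. Dyn.} \textbf{1} (2001) 193--237.

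\bibitem{Bowen} R.~Bowen. \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. \textbf{470}, Springer, Berlin, 1975.

\bibitem{BFG} X.~Bressaud, R.~Fern\'andez and A.~Galves. Speed of $\bar d$-convergence for Markov approximations of chains with complete connections. A coupling approach. \emph{Stochastic Process. Appl.} \textbf{83} (1999) 127--138.

\bibitem{CCE} E.~A. Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} \textbf{19} (2009) 373--405.

\bibitem{Cesi} F.~Cesi. Quasi-factorization of the entropy and logarithmic Sobolev inequalities for Gibbs random fields. \emph{Probab. Theory Related Fields} \textbf{120} (2001) 569--584.

\bibitem{CK} T.~Chiyonobu and S.~Kusuoka. The large deviation principle for hypermixing processes. \emph{Probab. Theory Related Fields} \textbf{78} (1988) 627--649.

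\bibitem{CoelhoQuas} Z.~Coelho and A.~Quas. Criteria for $\bar d$-continuity. \emph{Trans. Amer. Math. Soc.} \textbf{350} (1998) 3257--3268.

\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste. Comparison theorems for reversible Markov chains. \emph{Ann. Appl. Probab.} \textbf{3} (1993) 696--730.

\bibitem{Guivarch} Y.~Guivarc'h. Propri\'et\'es ergodiques, en mesure infinie, de certains syst\`emes dynamiques fibr\'es. \emph{Ergodic Theory Dynam. Systems} \textbf{9} (1989) 433--453.

\bibitem{HeSj} B.~Helffer and J.~Sj\"ostrand. From resolvent bounds to semigroup bounds. Preprint, 2010.

\bibitem{HS} R.~Holley and D.~Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Stat. Phys.} \textbf{46} (1987) 1159--1194.

\bibitem{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne. Explicit coupling argument for nonuniformly hyperbolic transformations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{149} (2019) 101--130.

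\bibitem{LCCV} J.~Liu, T.~A. Courtade, P.~W. Cuff and S.~Verd\'u. A forward-reverse Brascamp--Lieb inequality: entropic duality and Gaussian optimality. \emph{Entropy} \textbf{20} (2018) 418.

\bibitem{MOS} E.~Mossel, K.~Oleszkiewicz and A.~Sen. On reverse hypercontractivity. \emph{Geom. Funct. Anal.} \textbf{23} (2013) 1062--1097.

\bibitem{Rees} M.~Rees. Checking ergodicity of some geodesic flows with infinite Gibbs measure. \emph{Ergodic Theory Dynam. Systems} \textbf{1} (1981) 107--133.

\bibitem{RW} M.~R\"ockner and F.-Y. Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} \textbf{185} (2001) 564--603.

\bibitem{Sarig11} O.~Sarig. Bernoulli equilibrium states for surface diffeomorphisms. \emph{J. Mod. Dyn.} \textbf{5} (2011) 593--608.

\bibitem{Sarig13} O.~Sarig. Symbolic dynamics for surface diffeomorphisms with positive entropy. \emph{J. Amer. Math. Soc.} \textbf{26} (2013) 341--426.

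\bibitem{Sinkhorn} R.~Sinkhorn. Diagonal equivalence to matrices with prescribed row and column sums. \emph{Amer. Math. Monthly} \textbf{74} (1967) 402--405.

\bibitem{Stadlbauer} M.~Stadlbauer. An extension of Kesten's criterion for amenability to topological Markov chains. \emph{Adv. Math.} \textbf{235} (2013) 450--468.

\bibitem{Ulam} S.~M. Ulam. \emph{A Collection of Mathematical Problems}. Interscience, New York, 1960.

\bibitem{Young98} L.-S. Young. Statistical properties of dynamical systems with some hyperbolicity. \emph{Ann. of Math.} \textbf{147} (1998) 585--650.

\bibitem{Young99} L.-S. Young. Recurrence times and rates of mixing. \emph{Israel J. Math.} \textbf{110} (1999) 153--188.

\bibitem{Zweimuller} R.~Zweim\"uller. Kuzmin, coupling, cones, and exponential mixing. \emph{Forum Math.} \textbf{16} (2004) 447--457.

\end{thebibliography}
\end{document}
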